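\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\bA}{\mathbf A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\fat}{\mathrm{fat}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[The constant $64/9$]{The constant in the $3/2$ law for
$2\times2$ Poisson $A_2$ weights is $64/9$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the supremum of the norms of the Hilbert transform in $L^2(W)$,
over $2\times2$ weights of Poisson $\bA_2$ characteristic at most $Q$, equals
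$\frac{64}{9}Q^{3/2}+O(Q^{7/5})$. The lower bound holds with the same constant
for the classical characteristic. Both bounds hold for each Riesz transform
in $\R^n$.
\end{abstract}
\maketitle

\section*{Notation}
\begin{description}
\item[$(\cdot,\cdot)$] the inner product, linear in the first argument;
\item[$\R^{n+1}_+$] the points $z=(t,y)$, $t\in\R^n$, $y>0$;
$\partial_0=\partial/\partial y$, $\partial_i=\partial/\partial t_i$;
\item[$\la f\ra_I$, $\la f\ra_z$] the average over a cube $I$ and the Poisson
average at $z$;
\item[$\cL$] the operator $\frac12\Delta$ in $\R^{n+1}_+$;
\item[$|S\nabla f|^2$] the sum $\sum_{i=0}^n|S\partial_if|^2$, for a matrix $S$;
\item[$\{u,v\}$] the Jacobian $\partial_1u\,\partial_0v-\partial_0u\,\partial_1v$;
\item[$C$, $\lesssim$] an absolute constant, and an inequality up to such a
constant.
\end{description}

\section{Definitions and main result}

In this paper a weight is a locally integrable function $W$ whose values are
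positive definite $2\times2$ complex matrices, and
$\|f\|_{L^2(W)}^2=\int(Wf,f)$. Its classical and Poisson characteristics are
\[
[W]_{\bA_2}=\sup_I\bigl\|\la W\ra_I^{1/2}\la W^{-1}\ra_I^{1/2}\bigr\|^2,\qquad
[W]^{\fat}_{\bA_2}=\sup_z\bigl\|\la W\ra_z^{1/2}\la W^{-1}\ra_z^{1/2}\bigr\|^2 .
\]
The Hilbert transform $\cH$ is the Fourier multiplier
$-i\operatorname{sgn}\xi$. The Riesz transform $\cR_1$ in $\R^n$ is the
multiplier $-i\xi_1/|\xi|$.

Domelevo, Petermichl, Treil and Volberg \cite{DPTV} constructed weights with
$[W]_{\bA_2}\le Q$ for which the norm of $\cH$ is at least $cQ^{3/2}$, with an
unspecified $c>0$. We prove the following form of their theorem.

\begin{thm}\label{t:lower}
For every $Q>1$ there are a smooth periodic real weight $W$ on $\R$ with
\[
\det W\equiv1,\qquad [W]_{\bA_2}\le Q,\qquad [W]^{\fat}_{\bA_2}\le Q,
\]
and a nonzero $f\in L^2(W)$, $f:\R\to\R^2$, such that
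\[
\|\cH f\|_{L^2(W)}\ge\tfrac{64}{9}\,(Q-1)^{3/2}\,\|f\|_{L^2(W)} .
\]
\end{thm}

The number $64/9$ cannot be increased.

\begin{thm}\label{t:upper}
Every weight with $[W]^{\fat}_{\bA_2}\le Q$ satisfies
\[
\|\cH\|_{L^2(W)\to L^2(W)}\le\tfrac{64}{9}\,Q^{3/2}+CQ^{7/5}.
\]
\end{thm}

We prove both theorems for $\cR_1$ in every $\R^n$, with constants independent
of $n$. Thus, for all $n$,
\begin{equation}\label{e:main}
\sup\bigl\{\|\cR_1\|_{L^2(W)\to L^2(W)}:[W]^{\fat}_{\bA_2}\le Q\bigr\}
=\tfrac{64}{9}\,Q^{3/2}+O(Q^{7/5}).
\end{equation}

If only $[W]_{\bA_2}\le Q$ is assumed, we get the lower bound alone; we do not
know whether $64/9$ is the asymptotic constant in that class too. The lower
bound passes to larger matrices by taking direct sums, but the upper bound is
specific to size two.

\section{Introduction}

\subsection{Motivation}
Let $W$ be the spectral density of a bivariate stationary process. The sine of
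the angle between past and future is the reciprocal of the norm of the Riesz
projection $\frac12(\mathbf I+i\cH)$ in $L^2(W)$, see \cite{TV}. This angle is
conformally invariant, and so is the Poisson characteristic. By \eqref{e:main},
the infimum of the angles of processes with Poisson characteristic at most $Q$
is $(\frac9{32}+o(1))Q^{-3/2}$.

\subsection{Some history}
For scalar weights the norm of $\cH$ is at most linear in $Q$. This is due to
Petermichl and Wittwer \cite{PW} for the Poisson characteristic and to
Petermichl \cite{P} for the classical one. Kakaroumpas and Treil \cite{KT}
showed that the Poisson bound is of the right order.

For matrix weights, boundedness of $\cH$ was characterized in \cite{TV}, the
bound $CQ^{3/2}$ was obtained in \cite{NPTV}, and the exponent was shown to be
optimal in \cite{DPTV}. The lower bound has since been extended to $L^p$ by
Jiao, Quan, Wu and Xie \cite{JQWX}, and to non-degenerate convolution operators,
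including the Riesz transforms, by Bu, Yang and Yuan \cite{BYY}. Closest to the
present paper is the work of Domelevo, Kakaroumpas, Petermichl, Treil and
Volberg \cite{DKPTV}, who proved the lower bound $cQ^{3/2}$ for the Poisson
characteristic. These results determine the order of growth. To our knowledge,
the asymptotic constant had not been determined for either characteristic.

\subsection{The idea of the proof}
The entries of
\[
\begin{pmatrix}a&ax\\ ax&\frac43+ax^2-\frac13a^3\end{pmatrix}
\]
are harmonic functions of $(a,x)$. The determinant is $(4a-a^4)/3$, and it
attains its maximum $1$ on the line $a=1$. We let a random walk run on this
surface. We rescale the surface whenever $a$ sets a new record, and we stop when
the determinant has dropped to about $1/Q$. The motions of $a$ and $x$ play the
roles of the stretchings and rotations of \cite{DPTV}.

For the upper bound we first treat the functions $W^{-1}\phi$ and $W\psi$ with
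constant vectors $\phi,\psi$. Up to small errors, the problem reduces to a
scalar inequality with constant $8/9$ (Lemma \ref{l:core}), modeled on the same
walk. Passing to arbitrary functions costs a factor $4$, and the two functions
contribute equally. This gives $2\cdot4\cdot\frac89$.

Several tools come from earlier work. Martingales built from a running maximum
are due to Az\'ema and Yor \cite{AY}, and Burkholder \cite{Bu} used the maximum
as a variable of a Bellman function. Separation of frequencies goes back to
Bourgain \cite{Bo}. Small steps were used to control Poisson averages in
\cite{Na,KT,DKPTV}, and weights in triangular form appear in \cite{BYY}. The use
of $\log\det$ comes from \cite{TV}. The function $e$ in Section \ref{s:upper} is
a variant of the Bellman function for the Carleson embedding, cf.\ \cite{NT,CT}.
The Brownian representation of $\cR_1$ is that of Gundy and Varopoulos
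\cite{GV}.

\section{Preliminaries}\label{s:prelim}

This section is needed only for the upper bound. Let
$[W]^{\fat}_{\bA_2}\le Q$.

\subsection{Harmonic extensions}
In $\R^{n+1}_+$ we write $W(z)=\la W\ra_z$, $V(z)=\la W^{-1}\ra_z$ and
$f(z)=\la f\ra_z$. There $W^{-1}$ and $V^{-1}$ denote the inverses of these
extensions. Since $(V^{-1}f,f)=\sup_\phi[2\Re(f,\phi)-(V\phi,\phi)]$, and
similarly for $W$,
\begin{equation}\label{e:jensen}
(V^{-1}f,f)(z)\le\la(Wf,f)\ra_z,\qquad (W^{-1}g,g)(z)\le\la(W^{-1}g,g)\ra_z .
\end{equation}
Taking $f,g$ constant and using the hypothesis on $W$, we get
\begin{equation}\label{e:LMI}
W^{-1}\le V\le QW^{-1},\qquad V^{-1}\le W\le QV^{-1}.
\end{equation}

If $P>0$ is a smooth matrix function, $f$ is harmonic and $\phi=P^{-1}f$, then
differentiating twice gives
\begin{equation}\label{e:lap}
\cL(P^{-1}f,f)=\bigl|P^{-1/2}(\nabla f-(\nabla P)\phi)\bigr|^2-((\cL P)\phi,\phi).
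\end{equation}
In particular, for a constant vector $\phi$,
\begin{equation}\label{e:lapinv}
\cL(W^{-1}\phi,\phi)=|W^{1/2}(\nabla W^{-1})\phi|^2 .
\end{equation}

Put $L=\log\det(VW)$ and, with Hilbert--Schmidt norms,
\[
\omega=\sum_i\Bigl(\|V^{-1/2}(\partial_iV)V^{-1/2}\|_2^2
+\|W^{-1/2}(\partial_iW)W^{-1/2}\|_2^2\Bigr).
\]
Then
\begin{gather}
0\le L\le2\log Q,\qquad \cL L=-\omega/2,\qquad |\nabla L|^2\le4\omega,\label{e:L}\\
|V^{-1/2}(\nabla V)\phi|^2\le\omega\,(V\phi,\phi),\qquad
|W^{-1/2}(\nabla W)\psi|^2\le\omega\,(W\psi,\psi).\label{e:omega}
\end{gather}
The form to be estimated is
$\Gamma(f,g)=(\partial_1f,\partial_0g)-(\partial_0f,\partial_1g)$.
Since $\|V^{1/2}W^{1/2}\|^2\le Q$,
\begin{equation}\label{e:CS}
|\Gamma(f,g)|\le Q^{1/2}\,|V^{-1/2}\nabla f|\,|W^{-1/2}\nabla g| .
\end{equation}

\subsection{Brownian motion}
Fix a bounded open set whose closure lies in $\R^{n+1}_+$. Let $B$ be Brownian
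motion started at one of its points, and let $T$ be the exit time. All stopping
times below are at most $T$, so smooth functions are bounded along the path.

We write $u_\sigma=u(B_\sigma)$ and $\int_\sigma^\tau u=\int_\sigma^\tau u(B_s)\,ds$,
and $\E_\sigma$ is the conditional expectation at time $\sigma$. By It\^o's
formula, $\E_\sigma u_\tau-u_\sigma=\E_\sigma\int_\sigma^\tau\cL u$. The
\emph{first time} in $[\sigma,\tau]$ at which something happens is $\tau$ if it
never does. A vector is \emph{constant} on $[\sigma,\tau]$ if it is determined
at time $\sigma$.

\section{Construction of the martingale weight}\label{s:constr}

\subsection{The walk}
Fix $Q>1$ and put
\[
\kappa=\frac3{4Q-1},\qquad\gamma=\frac1{1-\kappa},\qquad
\nu=\frac{\gamma-1}2,\qquad D(k)=\frac{4k-k^4}3 .
\]
The function $D$ increases on $[0,1]$ from $0$ to $1$. Since $\kappa<1/Q$,
\begin{equation}\label{e:Dk}
D(\kappa)=\frac{4-\kappa^3}{4Q-1}>\frac1Q .
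\end{equation}
Take a large $\Lambda>1$ and a small $\eta\in(0,1)$. The constants in $O(\eta)$
may depend on $Q$ and $\Lambda$, but on nothing else.

Let $\theta_1,\theta_2,\dots$ be independent and uniform on
$\T=\R/2\pi\mathbb Z$. Start with $a_0=M_0=h_0=F_0=1$ and
$x_0=\widetilde F_0=0$. With $r_j=\eta\min\{1,a_j-\kappa M_j,\Lambda-a_j\}$ and
$\lambda_j=(1+\nu)M_j^\nu r_j$, define
\begin{align*}
a_{j+1}&=a_j+r_j\cos\theta_{j+1},& x_{j+1}&=x_j+M_j^{-2}r_j\sin\theta_{j+1},\\
M_{j+1}&=\max\{M_j,a_{j+1}\},& h_{j+1}&=h_j-\tfrac13M_j^{-4}(a_{j+1}^3-a_j^3),\\
F_{j+1}&=F_j+\lambda_j\cos\theta_{j+1},&
\widetilde F_{j+1}&=\widetilde F_j+\lambda_j\sin\theta_{j+1}.
\end{align*}
These are continuous functions of the angles, and
$\kappa M_j<a_j\le M_j<\Lambda$. The matrices
\[
V_j=\begin{pmatrix}a_j&a_jx_j\\ a_jx_j&a_jx_j^2+h_j\end{pmatrix}
\]
form a martingale. Indeed, the increment of $a_jx_j$ has conditional mean zero,
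while those of $a_jx_j^2$ and $-h_j$ both have conditional mean
$a_jr_j^2/(2M_j^4)$.

\begin{lm}\label{l:sum}
For fixed $u\in C^1[0,\Lambda]$ and $w\in C^1[1,\Lambda]$,
\[
\sum_{i<j}w(M_i)\bigl(u(a_{i+1})-u(a_i)\bigr)
=w(M_j)\bigl(u(a_j)-u(M_j)\bigr)+\int_1^{M_j}wu'\,ds+O(\eta).
\]
\end{lm}
\begin{proof}
Omit the error term and compare the increments of the two sides. They agree if
$M_{i+1}=M_i$. Otherwise $a_{i+1}=M_{i+1}$, and they differ by
$\int_{M_i}^{M_{i+1}}(w(s)-w(M_i))u'(s)\,ds$. It remains to note that
$\sum_i(M_{i+1}-M_i)^2\le\eta\Lambda$.
\end{proof}

Taking $u=s^3$, $w=s^{-4}/3$, and then $u=s$, $w=(1+\nu)s^\nu$, we obtain
\begin{align}
\det V_j=a_jh_j&=D(a_j/M_j)+O(\eta),\label{e:det}\\
F_j&=M_j^\nu\bigl((1+\nu)a_j-\nu M_j\bigr)+O(\eta).\label{e:F}
\end{align}
Since $(1+\nu)\kappa-\nu=\kappa/2$, both $V_j$ and $F_j$ are positive for small
$\eta$.

Let $S_j=\left(\begin{smallmatrix}1&0\\-x_j&1\end{smallmatrix}\right)$. Then
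$S_jV_{j+1}S_j^*=\operatorname{diag}(a_j,h_j)+O(\eta)$. Hence, for fixed
$\theta_1,\dots,\theta_j$,
\begin{equation}\label{e:hull}
\det X\le1+O(\eta)\quad\text{for all }X\text{ in the convex hull of }
\{V_{j+1}:\theta_{j+1}\in\T\}.
\end{equation}

\subsection{The main estimates}
\begin{lm}\label{l:est}
For small $\eta$,
\begin{align}
\limsup_{J\to\infty}\E\bigl[F_J^2\sqrt{h_J/a_J}\bigr]
&\le\frac{\kappa\gamma}4\sqrt{D(\kappa)}\,\log\Lambda+1+O(\eta),\label{e:norm}\\
\liminf_{J\to\infty}\E\bigl[\widetilde F_JF_Jx_J\bigr]
&\ge\frac{(2+\nu)\log\Lambda-1}{3(1+\nu)}+O(\eta).\label{e:pair}
\end{align}
\end{lm}
\begin{proof}
The martingale $a_j$ is bounded, so it converges and $\E\sum r_j^2<\infty$.
Hence almost surely either $a_\infty=\kappa M_\infty$ or
$a_\infty=M_\infty=\Lambda$. Call the second event $Z$.

Lemma \ref{l:sum} with $u=s$ and $w=\Phi'$ gives
\[
\E\bigl[\Phi(M_\infty)+\Phi'(M_\infty)(a_\infty-M_\infty)\bigr]=\Phi(1)+O(\eta).
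\]
Take $\Phi=s^\gamma$ and then $\Phi=s^\gamma\log s$. As $\gamma(1-\kappa)=1$, we
get
\begin{equation}\label{e:law}
\Lambda^\gamma\,\mathbb P(Z)=1+O(\eta),\qquad
\E[M_\infty^\gamma\mathbf 1_{Z^c}]=\gamma\log\Lambda+O(\eta).
\end{equation}
By \eqref{e:det} and \eqref{e:F}, for large $J$ the quantity
$F_J^2\sqrt{h_J/a_J}$ is within $O(\eta)$ of $\Lambda^\gamma$ on $Z$, and of
$\frac\kappa4\sqrt{D(\kappa)}M_\infty^\gamma$ on $Z^c$. It is uniformly bounded,
so \eqref{e:norm} follows.

Both $\widetilde F_j$ and $F_jx_j$ are martingales. The conditional covariance
of their increments is $\frac12F_j\lambda_jr_jM_j^{-2}$, and the conditional
mean of $F_{j+1}^3-F_j^3$ is $\frac32F_j\lambda_j^2$. Therefore
\begin{align*}
3(1+\nu)\,\E[\widetilde F_JF_Jx_J]
&=\E\sum_{j<J}M_j^{-2-\nu}(F_{j+1}^3-F_j^3)\\
&\ge-1+\E\sum_{j<J}F_{j+1}^3\bigl(M_j^{-2-\nu}-M_{j+1}^{-2-\nu}\bigr),
\end{align*}
where we summed by parts and used $F_J>0$. In each nonzero term
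$F_{j+1}=M_{j+1}^{1+\nu}+O(\eta)$. So the last sum equals
\[
(2+\nu)\int_1^{M_J}s^{2\nu}\,ds+O(\eta)
=\frac{2+\nu}\gamma(M_J^\gamma-1)+O(\eta).
\]
Now \eqref{e:law} gives \eqref{e:pair}.
\end{proof}

Divide twice the coefficient of $\log\Lambda$ in \eqref{e:pair} by the one in
\eqref{e:norm}. We have $D(\kappa)<4\kappa/3$ and
$\frac{2+\nu}{1+\nu}=\frac{4-3\kappa}{2-\kappa}\ge2-\kappa\ge2\sqrt{1-\kappa}$.
So the quotient is
\[
\frac{8(2+\nu)(1-\kappa)}{3(1+\nu)\kappa\sqrt{D(\kappa)}}
>\frac8{\sqrt3}\Bigl(\frac1\kappa-1\Bigr)^{3/2}=\frac{64}9(Q-1)^{3/2}.
\]
Choosing first $\Lambda$, then $\eta$, and then $J$, we can therefore ensure that
\begin{equation}\label{e:ratio}
2\,\E[\widetilde F_JF_Jx_J]>\tfrac{64}9(Q-1)^{3/2}\,\E\bigl[F_J^2\sqrt{h_J/a_J}\bigr].
\end{equation}
By \eqref{e:Dk}, \eqref{e:det} and \eqref{e:hull}, we can also ensure that for
some $Q'<Q$ and all matrices $X$ in \eqref{e:hull}
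\begin{equation}\label{e:room}
\det X\le Q'\min\det V_J .
\end{equation}

\section{Lower bound for the Hilbert transform}

\subsection{Periodization}
For a continuous function $u$ on $\T^J$ put $u^N(t)=u(Nt,N^2t,\dots,N^Jt)$.
Let $\cH^\T$ be the periodic Hilbert transform.

\begin{lm}\label{l:per}
As the integer $N$ tends to infinity, the following hold.
\begin{enumerate}
\item The mean of $u^N$ over $\T$ tends to $\E u$.
\item $\cH^\T F_J^N-\widetilde F_J^N\to0$ in $L^2(\T)$.
\item Let $k$ be a probability density on $\R$. The distance from
$\int V_J^N(t+ys)k(s)\,ds$ to the union of the convex hulls in \eqref{e:hull},
$0\le j<J$, tends to zero uniformly in $t\in\R$ and $y>0$.
\end{enumerate}
\end{lm}
\begin{proof}
Under $u\mapsto u^N$, a monomial $e^{i(l_1\theta_1+\dots+l_j\theta_j)}$ with
$l_j\ne0$ becomes an exponential of frequency $l_jN^j(1+O(1/N))$. Approximating
$u$ and the $\lambda_j$ uniformly by trigonometric polynomials gives (1) and (2).

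For (3), let $j\le J$ be the smallest positive index with $N^jy>N^{-1/2}$, or
$j=J$ if there is none. If $i>j$, then $N^iy>N^{1/2}$. The difference
$V_i-V_{i-1}$ is a uniform limit of polynomials with mean zero in $\theta_i$, so
its contribution tends to zero by the Riemann--Lebesgue lemma. If $i<j$, then
$N^iy\le N^{-1/2}$. By uniform continuity we may thus replace $N^i(t+ys)$ by
$N^it$ in $V_j^N$, for all such $i$. What remains is an average of $V_j$ in its
last variable. All errors are uniform in $t$ and $y$.
\end{proof}

\subsection{Proof of Theorem \ref{t:lower}}
Write $V,F,x,a,h$ for $V_J^N,F_J^N,x_J^N,a_J^N,h_J^N$, and put
\[
W=\sqrt{\det V}\;V^{-1},\qquad f=(F,Fx)^{T},\qquad g=(Fx,-F)^{T}.
\]
Since $\det W=1$, the matrix $W$ is the adjugate of $W^{-1}$. The adjugate is
linear on $2\times2$ matrices, so for any average
\[
\bigl\|\la W\ra^{1/2}\la W^{-1}\ra^{1/2}\bigr\|^2=\det\la W^{-1}\ra
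\le\frac{\det\la V\ra}{\min\det V}.
\]
Apply Lemma \ref{l:per}(3) with $k=\mathbf 1_{[0,1]}$ and with the Poisson
kernel. By \eqref{e:room}, both characteristics of $W$ are less than $Q$ for
large $N$.

Next, $(Wf,f)=(W^{-1}g,g)=F^2\sqrt{h/a}$. Since $\cH^\T$ is antisymmetric,
$\int_\T(\cH^\T f,g)=2\int_\T(\cH^\T F)Fx$. By \eqref{e:ratio} and
Lemma \ref{l:per}, for large $N$,
\[
\int_\T(\cH^\T f,g)>\tfrac{64}9(Q-1)^{3/2}
\Bigl(\int_\T(Wf,f)\int_\T(W^{-1}g,g)\Bigr)^{1/2}.
\]
All the inequalities are strict. By uniform approximation we may therefore
assume that $W$ is smooth, still with $\det W=1$, and that $f,g$ are real
trigonometric polynomials.

Regard $W,f,g$ as functions on $\R^n$ depending only on $t_1$. This does not
change the characteristics. Take a real $\chi\in C_c^\infty(\R^n)$ with
$\|\chi\|_2=1$, and let $\chi_\ell(t)=\ell^{-n/2}\chi(t/\ell)$. By Plancherel's
theorem,
\[
\bigl(\cR_1(e^{ilt_1}\chi_\ell),e^{il't_1}\chi_\ell\bigr)_{L^2}
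\to-i\,\delta_{ll'}\operatorname{sgn}l\qquad(\ell\to\infty);
\]
for $l=l'=0$ the left side vanishes because the symbol is odd. The squared
weighted norms of $f\chi_\ell$ and $g\chi_\ell$ tend to the means of $(Wf,f)$
and $(W^{-1}g,g)$. So $f\chi_\ell$, with $\ell$ large, is the required
function. \qed

\section{Upper bound for constant vectors}

We return to the setting of Section \ref{s:prelim}. Increasing $Q$ only changes
the constant $C$ in Theorem \ref{t:upper} when $Q$ is bounded, so we assume that
\[
\e:=Q^{-1/10}\le1/8 .
\]

\subsection{A scalar inequality}
\begin{lm}\label{l:core}
Let $u>0$ be harmonic, let $h>0$ be smooth with $\cL h\le0$, and let $uh\le K$
on $[\sigma,\tau]$. Then
\[
\E_\sigma\int_\sigma^\tau|\nabla u|\sqrt{-u\cL h}\le\tfrac89K^{3/2}\,\E_\sigma(1/h_\tau).
\]
\end{lm}
\begin{proof}
By homogeneity let $K=1$. Let $M$ be the running maximum of $u(B)$ from time
$\sigma$, and put
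\[
U=\frac{M^2h}2-\frac{u^3}{6M^2}-\frac{4M}3 .
\]
For fixed $M$,
\[
\cL U=\frac{M^2}2\cL h-\frac{u|\nabla u|^2}{2M^2}\le-|\nabla u|\sqrt{-u\cL h}.
\]
The maximum increases only when $u=M$, and there $\partial U/\partial M=uh-1\le0$.
By It\^o's formula the left side in the lemma is at most
$U_\sigma-\E_\sigma U_\tau$. Now $U_\sigma\le-u_\sigma$. Also
$U\ge-\frac8{9h}-\frac u6$, because $u\le M$ and
$\frac12M^2h-\frac43M\ge-\frac8{9h}$. Since $\E_\sigma u_\tau=u_\sigma$, the
lemma follows.
\end{proof}

\subsection{A rough estimate}
For vectors $\phi,\psi$ constant on $[\sigma,\tau]$ put
\begin{align*}
a&=(V\phi,\phi),& b&=(W\psi,\psi),& A&=a+b,\\
m_1&=(W^{-1}\phi,\phi),& m_2&=(V^{-1}\psi,\psi),& m&=m_1+m_2 .
\end{align*}
The functions $a,b$ are harmonic, $m_1\le a\le Qm_1$ and $m_2\le b\le Qm_2$. By
\eqref{e:lapinv} and the Cauchy--Schwarz inequality,
$|\nabla m_i|^2\le m_i\cL m_i$, and hence $|\nabla m|^2\le m\cL m$. Define
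\[
\cG=\E_\sigma\int_\sigma^\tau\Gamma(V\phi,W\psi),\qquad
\cC=\E_\sigma m_\tau-m_\sigma,\qquad
\Omega=\E_\sigma\int_\sigma^\tau A\omega .
\]
In expectation, all three are additive in the time interval. We have
$0\le\cC\le A_\sigma$, and \eqref{e:omega}, \eqref{e:CS} give
\begin{equation}\label{e:triv}
|\Gamma(V\phi,W\psi)|\le\sqrt{Qab}\;\omega,\qquad |\cG|\le Q^{1/2}\Omega .
\end{equation}

\begin{lm}\label{l:rough}
Let $1\le K\le Q$ and $0\le c\le QA_\sigma$. If $A\le K(m+c)$ on
$[\sigma,\tau)$, then $\Omega\lesssim K\cC+A_\sigma\log Q$. In particular, one
always has
\begin{equation}\label{e:rough}
\Omega\lesssim Q\cC+A_\sigma\log Q\lesssim QA_\sigma .
\end{equation}
\end{lm}
\begin{proof}
Assume $A\ne0$ and $\sigma<\tau$, and put $\mu=m+c$. We have
$\cL(A\log A)=|\nabla A|^2/(2A)$ and
\begin{align*}
\cL(A\log\mu)&=\frac{A\cL m}\mu-\frac{A|\nabla m|^2}{2\mu^2}
+\frac{\nabla A\cdot\nabla m}\mu
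\le\frac32K\cL m+\frac{|\nabla A|^2}{4A},\\
\cL(AL)&=-\frac{A\omega}2+\nabla A\cdot\nabla L
\le-\frac{A\omega}4+\frac{4|\nabla A|^2}A .
\end{align*}
So $Y=16A\log(A/\mu)-AL$ satisfies $A\omega/4\le\cL Y+24K\cL m$. Moreover,
$\E_\sigma Y_\tau\le16A_\sigma\log K$ and
$-Y_\sigma\le16A_\sigma\log(1+Q)+2A_\sigma\log Q$. Integrating gives the first
claim. For the second take $K=Q$ and $c=0$.
\end{proof}

\subsection{The sharp estimate}
The next lemma is the place where the size of the matrices is essential.

\begin{lm}\label{l:aligned}
Let $\phi,\psi$ be nonzero with $(\phi,\psi)=0$. Suppose that $\log(a/b)$ stays
within $\delta$ of its initial value on $[\sigma,\tau]$, where $0<\delta\le1$.
Then
\[
|\cG|\le(\tfrac89+C\delta)Q^{3/2}\,\E_\sigma m_\tau+C\delta Q^{1/2}(A_\sigma+\Omega).
\]
\end{lm}
\begin{proof}
We prove the stronger estimate in which $m$ is replaced by $2\sqrt{m_1m_2}$, and
$A$ is replaced by $\sqrt{ab}$, also inside $\Omega$. It is invariant under
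$(\phi,\psi)\mapsto(s\phi,\psi/s)$, $s>0$, so we may assume $a_\sigma=b_\sigma$.

By orthogonality there is an invertible matrix $S$ with $Se_1=\phi$ and
$S^*\psi=e_2$. Replacing $V,W,\phi,\psi$ by $S^*VS$, $S^{-1}W(S^*)^{-1}$, $e_1$,
$e_2$ changes none of our quantities. Write
\[
V=\begin{pmatrix}a&a\bar x\\ ax&a|x|^2+\beta\end{pmatrix},\qquad
W=\begin{pmatrix}b|w|^2+\alpha&-b\bar w\\ -bw&b\end{pmatrix}.
\]
Then $\alpha=1/m_1\le Q/a$ and $\beta=1/m_2\le Q/b$. The entries are harmonic,
so the scalar case of \eqref{e:lap} gives $\cL\beta=-a|\nabla x|^2$ and
$\cL\alpha=-b|\nabla w|^2$. Further,
\begin{equation}\label{e:gamma}
-\Gamma(Ve_1,We_2)=\{a,bw\}+\{b,ax\}=b\{a,w\}+a\{b,x\}+(w-x)\{a,b\}.
\end{equation}

Put $u=(a+b)/2$, $v=(a-b)/2$, $r=v/u$ and $h=(\alpha+\beta)/2$. On
$[\sigma,\tau]$ we have $|r|\le\delta/2$, so $a$, $b$ and $u$ are comparable.
Since $(Ve_1,We_2)=ab(x-w)$, we have $|x-w|\le\sqrt{Q/(ab)}$. Also
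\[
\frac{|\nabla a|^2}a+\frac{a^2|\nabla x|^2}\beta=|V^{-1/2}(\nabla V)e_1|^2\le a\omega ,
\]
and likewise for $W$. Hence $|\nabla u|\le u\sqrt\omega$ and
$a|\nabla x|+b|\nabla w|\lesssim\sqrt{Q\omega}$. In \eqref{e:gamma} substitute
$\nabla a=\nabla u+\nabla v$, $\nabla b=\nabla u-\nabla v$ and
$\{a,b\}=-2\{u,v\}$. We obtain
\[
|\Gamma(Ve_1,We_2)|\le(a|\nabla x|+b|\nabla w|)\,|\nabla u|+C\sqrt{Q\omega}\,|\nabla v|.
\]

By the Cauchy--Schwarz inequality, $a|\nabla x|+b|\nabla w|\le2\sqrt{-u\cL h}$.
We also have $uh\le Q/(1-r^2)$ and $1/h\le\sqrt{m_1m_2}$. By
Lemma \ref{l:core}, the first term contributes at most
$(\frac89+C\delta)Q^{3/2}\,\E_\sigma[2\sqrt{m_1m_2}]_\tau$.

In the second term, $\nabla v=r\nabla u+u\nabla r$ gives
$\sqrt\omega\,|\nabla v|\le\delta u\omega+\delta^{-1}u|\nabla r|^2$. Finally,
$u|\nabla r|^2=\cL(ur^2)$ by \eqref{e:lap}, so
$\E_\sigma\int_\sigma^\tau u|\nabla r|^2\le\delta^2u_\sigma$.
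\end{proof}

We now remove both assumptions and replace $\E_\sigma m_\tau$ by the increment
$\cC$.

\begin{prop}\label{p:const}
For all vectors $\phi,\psi$ constant on $[\sigma,\tau]$,
\[
|\cG|\le Q^{3/2}\bigl[(\tfrac89+C\e)\,\cC+C\e^3A_\sigma\bigr].
\]
\end{prop}
\begin{proof}
We may assume that $\phi$ and $\psi$ are nonzero.

\emph{Step 1: $(\phi,\psi)=0$.} Put $\rho=a/A$ and $\sigma_0=\sigma$. Let
$\sigma_{j+1}$ be the first time in $[\sigma_j,\tau]$ at which
$|\rho-\rho_{\sigma_j}|=\e^3$. By continuity, almost surely only finitely many
$\sigma_j$ are less than $\tau$; sums are taken over these $j$. Since $A$ and
$A\rho$ are harmonic,
\[
\E_{\sigma_j}\bigl[A(\rho-\rho_{\sigma_j})^2\bigr]_{\sigma_{j+1}}
=\E_{\sigma_j}[A\rho^2]_{\sigma_{j+1}}-[A\rho^2]_{\sigma_j}.
\]
The right sides telescope, and $0\le A\rho^2\le A$. Treating the last piece
separately, we get
\begin{equation}\label{e:pack}
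\E_\sigma\sum_jA_{\sigma_j}=\E_\sigma\sum_jA_{\sigma_{j+1}}\le(1+\e^{-6})A_\sigma .
\end{equation}
Let $\cG_j,\cC_j,\Omega_j$ refer to the piece $[\sigma_j,\sigma_{j+1}]$. We claim
that
\begin{equation}\label{e:piece}
|\cG_j|\le(\tfrac89+C\e)Q^{3/2}\cC_j+C\e^{-1}Q^{1/2}A_{\sigma_j}.
\end{equation}
Since $\e^{-7}Q^{1/2}=\e^3Q^{3/2}$, this and \eqref{e:pack} will finish the step.
Note that $\log Q\lesssim\e^{-1}$.

Suppose first that $\min(\rho,1-\rho)\le\e^2$ at time $\sigma_j$. Then
$\sqrt{ab}\le2\e A$ on the piece, and \eqref{e:piece} follows from
\eqref{e:triv} and \eqref{e:rough}.

Otherwise $\log(a/b)$ oscillates by at most $8\e$ on the piece. Let $\sigma'$ be
the first time in the piece at which $A\ge\e Qm$. By Lemma \ref{l:rough} with
$K=\e Q$ and $c=0$, the interval $[\sigma_j,\sigma']$ contributes at most
$CQ^{1/2}(\e Q\cC_j+A_{\sigma_j}\log Q)$. On the event $\sigma'<\sigma_{j+1}$
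apply Lemma \ref{l:aligned} to $[\sigma',\sigma_{j+1}]$ with $\delta=8\e$. On
this event
\[
\E_{\sigma'}m_{\sigma_{j+1}}\le(\E_{\sigma'}m_{\sigma_{j+1}}-m_{\sigma'})
+\frac{A_{\sigma'}}{\e Q}.
\]
Estimating $\Omega_j$ by \eqref{e:rough}, we get \eqref{e:piece}.

\emph{Step 2: arbitrary vectors.} Let $\sigma'$ be the first time in
$[\sigma,\tau]$ at which $A=QA_\sigma$. By Lemma \ref{l:rough} with $K=1$ and
$c=QA_\sigma$, the interval $[\sigma,\sigma']$ contributes at most
$CA_\sigma Q^{1/2}\log Q$, which is admissible.

Let $\sigma'<\tau$, and suppose that $a\ge b$ at time $\sigma'$; the other case
is symmetric. The vector
\[
\chi=(\psi,\phi)\,\bigl[m_1^{-1}W^{-1}\bigr]_{\sigma'}\phi
\]
satisfies $(\phi,\psi-\chi)=0$. Evaluating $|(\phi,\psi)|^2\le m_1b$ at time
$\sigma$ gives $|(\phi,\psi)|\le A_\sigma=A_{\sigma'}/Q$. Since
$m_1\ge A/(2Q)$ at time $\sigma'$,
\[
(W_{\sigma'}\chi,\chi)=\frac{|(\phi,\psi)|^2}{(m_1)_{\sigma'}}\le\frac{2A_{\sigma'}}Q .
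\]
We now work on $[\sigma',\tau]$ and display the dependence on the vectors. By
\eqref{e:triv} and \eqref{e:rough},
\[
|\cG(\phi,\chi)|\le Q^{1/2}\,\Omega(\phi,0)^{1/2}\,\Omega(0,\chi)^{1/2}
\lesssim QA_{\sigma'} .
\]
The quadratic form $\cC$ is nonnegative and is dominated by the form
$A_{\sigma'}$. Hence $\cC(\phi,\psi-\chi)\le\cC(\phi,\psi)+CQ^{-1/2}A_{\sigma'}$.
Also $A_{\sigma'}(\phi,\psi-\chi)\lesssim A_{\sigma'}$. Apply Step 1 to
$(\phi,\psi-\chi)$. As $Q^{-1/2}\le\e^3$ and $\E_\sigma A_{\sigma'}=A_\sigma$,
the proposition follows.
\end{proof}

\section{Upper bound for the Hilbert transform}\label{s:upper}

\subsection{Freezing the vectors}
\begin{prop}\label{p:gen}
For harmonic functions $f,g:\R^{n+1}_+\to\mathbb C^2$,
\[
\Bigl|\E\int_0^T\Gamma(f,g)\Bigr|\le(\tfrac{32}9+C\e)Q^{3/2}\,
\E\bigl[(V^{-1}f,f)+(W^{-1}g,g)\bigr]_T .
\]
\end{prop}
\begin{proof}
Normalize the expectation on the right to be at most $1$. Put
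\[
P_1=V-\tfrac12W^{-1},\qquad P_2=W-\tfrac12V^{-1},\qquad
\phi=P_1^{-1}f,\qquad\psi=P_2^{-1}g,
\]
and $e=(P_1^{-1}f,f)+(P_2^{-1}g,g)$. By \eqref{e:LMI}, $\frac12V\le P_1\le V$
and $\frac12W\le P_2\le W$. Hence $\E e_T\le2$.

We have $\nabla f-(\nabla V)\phi=\nabla f-(\nabla P_1)\phi-\frac12(\nabla W^{-1})\phi$,
as well as $V^{-1}\le P_1^{-1}$ and $V^{-1}\le W$. So \eqref{e:lap},
\eqref{e:lapinv} and their analogues for $g$ show that
\begin{equation}\label{e:R}
R^2:=|V^{-1/2}(\nabla f-(\nabla V)\phi)|^2+|W^{-1/2}(\nabla g-(\nabla W)\psi)|^2
\le2\cL e .
\end{equation}
Thus $\E\int_0^TR^2\le4$.

Let $\tau_0=0$. Given $\tau_k<T$, let $\phi_k,\psi_k$ be the values of
$\phi,\psi$ at time $\tau_k$, let $A_k=(V\phi_k,\phi_k)+(W\psi_k,\psi_k)$, and put
\[
d_k=(V(\phi-\phi_k),\phi-\phi_k)+(W(\psi-\psi_k),\psi-\psi_k).
\]
Let $\tau_{k+1}$ be the first time in $[\tau_k,T]$ at which $d_k=\e^2A_k+1/Q$. By
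uniform continuity there are almost surely finitely many blocks
$[\tau_k,\tau_{k+1}]$. Let $\cG_k,\cC_k,\Omega_k$ refer to the $k$th block and the
vectors $\phi_k,\psi_k$.

In the identity
\[
(P_1^{-1}f,f)=(P_1(\phi-\phi_k),\phi-\phi_k)+\bigl[2\Re(f,\phi_k)-(V\phi_k,\phi_k)\bigr]
+\tfrac12(W^{-1}\phi_k,\phi_k)
\]
the bracket is harmonic. Adding the same identity for $g$, we get
\[
\cC_k+\E_{\tau_k}(d_k)_{\tau_{k+1}}\le2(\E_{\tau_k}e_{\tau_{k+1}}-e_{\tau_k}).
\]
Therefore
\begin{equation}\label{e:four}
\E\sum_k\cC_k+\E\sum_k(d_k)_{\tau_{k+1}}\le4 .
\end{equation}
At the end of every block but the last, $A_k\le\e^{-2}d_k$. At the end of the
last one, $A_k\le2d_k+4e$. Since $A_k$ is harmonic, \eqref{e:four} and then
\eqref{e:rough} give
\begin{equation}\label{e:mass}
\E\sum_k(A_k)_{\tau_k}\lesssim\e^{-2},\qquad
\E\sum_k\Omega_k\lesssim Q+\e^{-2}\log Q\lesssim Q .
\end{equation}
Proposition \ref{p:const} now yields
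\[
\E\sum_k|\cG_k|\le(\tfrac{32}9+C\e)Q^{3/2}.
\]

It remains to estimate the error made by freezing. On the $k$th block put
$H=R+\sqrt{d_k\omega}$. By \eqref{e:omega}, both
$|V^{-1/2}\nabla(f-V\phi_k)|$ and $|W^{-1/2}\nabla(g-W\psi_k)|$ are at most $H$.
So \eqref{e:CS} gives
\[
|\Gamma(f,g)-\Gamma(V\phi_k,W\psi_k)|\le Q^{1/2}H\bigl(H+2\sqrt{A_k\omega}\bigr).
\]
By \eqref{e:L}, $\E\int_0^T\omega\le4\log Q$. Together with \eqref{e:R} and
\eqref{e:mass}, this gives $\E\int_0^TH^2\lesssim1+\e^2Q\lesssim\e^2Q$. By the
Cauchy--Schwarz inequality and \eqref{e:mass}, the total error is at most
$C\e Q^{3/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{t:upper}}
Let $f,g$ be bounded and compactly supported on $\R^n$, with
$\|f\|_{L^2(W)}=\|g\|_{L^2(W^{-1})}=1$. Start $B$ at $z=(t,Y)$. By
\eqref{e:jensen}, the expectation on the right in Proposition \ref{p:gen} is at
most $\la(Wf,f)+(W^{-1}g,g)\ra_z$. Let the open set increase to $\R^{n+1}_+$.
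The extensions of $f$ and $g$ are bounded, so $|\nabla f||\nabla g|$ is
integrable along the whole path in expectation, and dominated convergence
applies.

Now integrate in $t\in\R^n$. The Green function of $\cL$, integrated over these
starting points, is $2\min(y,Y)$. Hence
\[
\Bigl|\iint_{\R^{n+1}_+}2\min(y,Y)\,\Gamma(f,g)\,dt\,dy\Bigr|
\le2(\tfrac{32}9+C\e)Q^{3/2}.
\]
By Plancherel's theorem, $y|\nabla f||\nabla g|$ is integrable and
$\iint2y\,\Gamma(f,g)=(\cR_1f,g)_{L^2}$. Letting $Y\to\infty$, we get
\[
|(\cR_1f,g)_{L^2}|\le\tfrac{64}9Q^{3/2}+CQ^{7/5}.
\]
Density and duality finish the proof. \qed

\end{document}
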